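\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{tr.deg.}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Comm}{Comm}

\begin{document}

\title[Leading terms and the Schwarzian equation]{Functional transcendence for the Schwarzian equation by comparison of leading terms}
\author{Claude}
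\date{Autonomous unpublished manuscript}

\begin{abstract}
Bl\'azquez-Sanz, Casale, Freitag and Nagloo showed that distinct nonalgebraic solutions of a generic Schwarz triangle equation are algebraically independent, together with their first two derivatives, over any differential field. We give a short self-contained proof by Puiseux series, with no differential Galois theory, Lie groups or stability theory. The argument also yields their Ax-Lindemann-Weierstrass theorem, for Fuchsian groups of any genus, and their theorem on bi-algebraic curves.

\medskip
\noindent\textsc{R\'esum\'e.}
\foreignlanguage{french}{\`A l'aide de s\'eries de Puiseux, nous donnons des preuves courtes et \'el\'ementaires des th\'eor\`emes de transcendance de Bl\'azquez-Sanz, Casale, Freitag et Nagloo sur les \'equations schwarziennes.}
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a transcendental analytic function and let $t_1,\dots,t_n$ be algebraic functions. A theorem of Ax-Lindemann-Weierstrass (ALW) type lists the algebraic relations that can hold between the $J(t_i)$ and their derivatives. When $J$ uniformizes a curve, or maps a circular polygon to a half-plane, each $J(t_i)$ satisfies a \emph{Schwarzian equation}
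\begin{equation}\tag{$\star$}\label{star}
S(y)+(y')^2R=a,\qquad S(y)=\Big(\frac{y''}{y'}\Big)'-\frac12\Big(\frac{y''}{y'}\Big)^2,
\end{equation}
where $R$ is an algebraic function of $y$ and $a=S(t_i)$. One is thus led to ask which relations can hold between solutions of such equations.

The central case treated by Bl\'azquez-Sanz, Casale, Freitag and Nagloo in \cite{BCFN} is the \emph{generic Schwarz triangle equation}, in which $a=0$ and $R$ is
\[
R_{\alpha,\beta,\gamma}=\frac12\left(\frac{1-\beta^{-2}}{y^2}+\frac{1-\gamma^{-2}}{(y-1)^2}+\frac{\beta^{-2}+\gamma^{-2}-\alpha^{-2}-1}{y(y-1)}\right)
\]
with $\alpha,\beta,\gamma$ algebraically independent over $\QQ$. They prove \cite[Theorem 4.11]{BCFN} that it is \emph{strictly disintegrated}: if $K\supset\CC$ is a differential field and $y_1,\dots,y_n$ are distinct solutions, none algebraic over $K$, then
\[
\td_K K(y_1,y_1',y_1'',\dots,y_n,y_n',y_n'')=3n.
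\]
They also prove ALW for Fuchsian groups whose quotient is a Belyi surface \cite[Theorem 4.23]{BCFN}, and show that bi-algebraic curves are graphs of homographies \cite[Theorem 5.6]{BCFN}. Our purpose is to obtain all three theorems by one elementary method.

Let us recall what the existing proofs require. For the modular function, ALW with derivatives is due to Pila \cite{Pila} and rests on o-minimality. Casale, Freitag and Nagloo \cite{CFN} treated the genus zero groups, using differential Galois theory and the trichotomy theorem for differentially closed fields. In \cite{BCFN} the generic equation is reduced to \cite{CFN} by specializing the parameters to integers, and theorems of Margulis, Takeuchi and Singerman supply triangle groups without correspondences. Two simplifications came later. A shorter proof of strong minimality for triangle functions is given in \cite{CDFN}; it uses an irreducibility theorem of Nishioka \cite{NishI,NishII} and the structure of types without proper fibrations, and it quotes geometric triviality from \cite{CFN}. In \cite{AS}, relations between solutions are reduced to relations between pairs by an Ax-Schanuel theorem for principal connections with sparse Galois group. That theorem is far more general than ours, and Theorem \ref{binary} below is essentially a special case of the results of \cite[\S\S5--6]{AS}. What we contribute is the proof.

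After the preliminaries of Section \ref{prelim}, the proof occupies Section \ref{core}. Expanding at $y'=\infty$ excludes solutions of order two. This step is known: it is \cite[Lemma 3.2]{CDFN}, in a line of argument going back to Nishioka, and we repeat its few lines. Counting the zeros and poles of $y'$ excludes order one. The main observation is that the first step, applied to an auxiliary derivation, shows that \emph{differentiation raises the degree in $y'$ by exactly one}, modulo the base field. Two comparisons of degrees then show that every dependence comes from a polynomial relation with constant coefficients between two solutions. This replaces the trichotomy theorem in \cite{CFN} and the theory of connections and their Galois groups in \cite{AS}. Weight arguments of a similar spirit were used by Nishioka for the first Painlev\'e equation \cite{NishP}.

In Section \ref{appl} we deduce strict disintegration, for which it is enough that $1,\alpha^{-1},\beta^{-1},\gamma^{-1}$ be \emph{linearly} independent over $\QQ$, and then ALW. Section \ref{curves} deals with bi-algebraic curves. No result of the papers just cited is assumed.

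\section{Differential algebra and the Schwarzian equation}\label{prelim}

All differential fields contain $\CC$ among their constants, and extensions are allowed to have new constants. Throughout, $(K,\partial)$ is a differential field with field of constants $C$, and $f'=\partial f$. We take $K$ algebraically closed, which affects no transcendence degree. The \emph{order} of an element $y$ over $K$ is $\td_KK\gen y$, where $K\gen y=K(y,y',y'',\dots)$. We use the following textbook facts.

\begin{fct}\label{basic}
\begin{enumerate}
\item A derivation of a field $k$ of characteristic zero extends uniquely to $k\alg$. If $k_0$ is its field of constants in $k$, then its field of constants in $k\alg$ is $k_0\alg$. If it is extended to a transcendental element $s$ by $s\mapsto0$, its field of constants in $k(s)$ is $k_0(s)$.
\item If $k$ is algebraically closed, $k(s)\alg$ embeds in the field of Puiseux series in $s$ over $k$. By the uniqueness in (1), $\partial/\partial s$ and the derivations of $k$ (extended by $s\mapsto 0$) act term by term.
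\item Nonconstant $f_1,f_2\in K$ satisfy $S(f_1)=S(f_2)$ if and only if $f_2=hf_1$ for a homography $h\in\mathrm{PSL}_2(C)$.
\end{enumerate}
\end{fct}

\subsection{The equation and its exponents}
Let $X$ be a smooth projective complex curve of genus $g$, let $y,R\in\CC(X)$ with $y\notin\CC$, and let $a\in K$. A \emph{solution} of \eqref{star} is a $\CC$-embedding of $\CC(X)$ in a differential extension of $K$ under which $y'\neq0$ and \eqref{star} holds. We denote it simply by $y$. For triangle equations $X=\PP^1$, and a solution is just an element $y$. Putting $v=y'$ and $u=y''/(2y'^2)$ turns \eqref{star} into
\begin{equation}\label{system}
y'=v,\qquad v'=2uv^2,\qquad u'=-v\Big(u^2+\frac R2\Big)+\frac a{2v}.
\end{equation}
In particular a solution has order at most three.

If $x\in C(y)\alg\setminus C$, the chain rule gives
\begin{equation}\label{chain}
S(x)+(x')^2R_x=a,\qquad\text{where}\quad R_x=S_x(y)+\Big(\frac{dy}{dx}\Big)^2R
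\end{equation}
and $S_x$ is the Schwarzian for $d/dx$. We say that the equation has \emph{exponent} $\theta_p$ at $p\in X$ if, for a local parameter $x$ at $p$,
\[
R_x=\frac{1-\theta_p^2}{2x^2}+O(1/x).
\]
If $x=cs^e+\cdots$ is a power series with $c\ne0$ and $e\geq1$, then $S_s(x)=(1-e^2)/(2s^2)+O(1/s)$, and so
\begin{equation}\label{ram}
R_s=S_s(x)+\Big(\frac{dx}{ds}\Big)^2R_x=\frac{1-e^2\theta_p^2}{2s^2}+O(1/s).
\end{equation}
Thus $\theta_p$ is well defined up to sign, and in a covering it is multiplied by the ramification index. For all but finitely many $p$ we have $\theta_p=1$.

\begin{defn}
Put $w_p=1-|\theta_p|$ if $\theta_p\in\QQ$, and $w_p=1$ otherwise. The equation is \emph{hyperbolic} if it has an exponent at every point and $2g-2+\sum_pw_p>0$.
\end{defn}

\subsection{The Riccati hypothesis}
As in \cite{BCFN}, the \emph{Riccati hypothesis} is the condition that
\begin{equation}\label{ric}
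\frac{dU}{dy}+U^2+\frac R2=0
\end{equation}
have no solution in $\CC(y)\alg$.

\begin{rem}\label{special}
Under this hypothesis there is no solution in $k(y)\alg$ either, for any field of coefficients $k\supset\CC$. Indeed, the minimal polynomial $Q(U)$ of such a solution over $k(X)$ divides $\partial_yQ-(U^2+R/2)\partial_UQ$. This divisibility involves finitely many elements of $k$. By the Nullstellensatz we may specialize them to complex numbers, keeping the denominators and the discriminant of $Q$ nonzero. A root of the specialized polynomial then solves \eqref{ric}.
\end{rem}

\section{Algebraic relations between solutions}\label{core}

This section is devoted to the following theorem.

\begin{thm}\label{binary}
Let $y_1,\dots,y_n\notin K$ be solutions of possibly different equations \eqref{star}, with right-hand sides $a_1,\dots,a_n\in K$. Assume that each equation is hyperbolic and satisfies the Riccati hypothesis. If $\td_KK\gen{y_1,\dots,y_n}<3n$, then $y_i$ and $y_k$ are algebraically dependent over $C$ for some $i\ne k$. Moreover $a_i=a_k$, and the two equations have the same coefficient $R_x$ for each $x\in C(y_i)\alg\setminus C$.
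\end{thm}

\subsection{Strong minimality}

\begin{lem}[cf. {\cite[Lemma 3.2]{CDFN}}]\label{two}
Under the Riccati hypothesis, no solution of \eqref{star} has order two over $K$.
\end{lem}

\begin{proof}
For such a solution, $y\notin K$, the element $v$ is transcendental over $F=K(y)\alg$, and $u\in F(v)\alg$. Let $\partial_K$ be the derivation of $F(v)\alg$ which agrees with $\partial$ on $K$ and kills $y$ and $v$. Then $\partial=\partial_K+v\partial_y+2uv^2\partial_v$, and the last equation of \eqref{system} reads
\[
\partial_yu+u^2+\frac R2+2uv\,\partial_vu=\frac a{2v^2}-\frac{\partial_Ku}{v}.
\]
Expand $u$ in decreasing rational powers of $v$, with coefficients in $F$. If the leading term is $cv^r$ with $r>0$, the coefficient of $v^{2r}$ gives $(1+2r)c^2=0$, which is absurd. So $u=c+(\text{negative powers})$ with $c\in F$, and the coefficient of $v^0$ gives $\partial_yc+c^2+R/2=0$. This contradicts Remark \ref{special}.
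\end{proof}

\begin{lem}\label{one}
No solution of a hyperbolic equation \eqref{star} has order one over $K$.
\end{lem}

\begin{proof}
Otherwise $K(X)(y')$ is the function field of a smooth projective curve $Z$ over $K$, covering $X$ with some degree $N$. Let $q\in Z$ lie over $p\in X(K)$, with ramification index $e$. If $p\in X(\CC)$, let $x=s\in\CC(X)$ be a local parameter at $p$. If not, then $R$ is regular at $p$ and $s=y-y(p)$ is a local parameter; in this case put $x=y$, $\theta_p=1$ and $w_p=0$. Expand $x'=cs^r+\cdots$ at $q$ in increasing powers of $s$, with $c\in K^*$.

We claim that $r\ge w_p$. Suppose that $r<w_p$. Then $r<1$, and in both cases $s'=cs^r+\cdots$. Now $\partial$ is the sum of $s'\partial_s$ and of differentiation of the coefficients, which lowers no exponent. Hence, up to higher powers of $s$, we have $x''/x'=rcs^{r-1}$ and
\[
S(x)+(x')^2R_x=\Big(r(r-1)-\frac{r^2}2+\frac{1-\theta_p^2}2\Big)c^2s^{2r-2}
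=\frac{(1-r)^2-\theta_p^2}2\,c^2s^{2r-2}.
\]
The left side is $a\in K$ and $2r-2<0$, so $\theta_p=\pm(1-r)$. Thus $\theta_p$ is rational and $r=w_p$, a contradiction.

Since $y'=x'\,dy/dx$, the claim gives $\ord_qy'\ge e(w_p+\ord_p dy)$. Summing over $q$, we get $0\ge N(\sum_pw_p+2g-2)>0$.
\end{proof}

\begin{rem}\label{sm}
Under both hypotheses, then, a solution has order $0$ or $3$ over any $K$ containing $a$. In the second case \eqref{system} determines $K\gen y$ up to isomorphism over $K$. In the language of model theory, the equation has a unique nonalgebraic type over every such $K$, which is to say that it is \emph{strongly minimal}.
\end{rem}

\subsection{Geometric triviality}
Assume the Riccati hypothesis, and let $y$ be a solution of order three over $K$. On $M=K\gen y\alg=K(y,u,v)\alg$ consider the $K$-linear derivations
\[
D=v\partial_y-v\Big(u^2+\frac R2\Big)\partial_u+2uv^2\partial_v,\qquad H=v\partial_v,\qquad Y=v^{-1}\partial_u.
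\]
They form the usual $\mathfrak{sl}_2$-frame of the equation (see e.g. \cite{BC}): they are a basis of $\operatorname{Der}_K(M)$ over $M$, and evaluation on $y,u,v$ gives $[H,D]=D$, $[H,Y]=-Y$ and $[Y,D]=2H$. Let $\partial_K$ agree with $\partial$ on $K$ and kill $y,u,v$. It commutes with $D,H,Y$, and $\partial=D+\partial_K+\frac a2Y$ by \eqref{system}. Therefore
\begin{equation}\label{brackets}
[\partial,D]=aH,\qquad[\partial,H]=-D+\tfrac a2Y,\qquad[\partial,Y]=-2H.
\end{equation}
All that matters in \eqref{brackets} is that the coefficients lie in $K$.

Expand the elements of $M$ in decreasing rational powers of $v$, with coefficients in $K(y,u)\alg$. For $f=\sum f_rv^r\notin K$ define the \emph{degree modulo $K$} by
\[
d(f)=\max\{r: f_rv^r\notin K\},
\]
and put $d(f)=-\infty$ for $f\in K$. This degree is unchanged on multiplying by an element of $K^*$, and $d(f_1+f_2)\le\max(d(f_1),d(f_2))$.

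\begin{lem}\label{degree}
For $f\in M\setminus K$ we have $d(f')=d(f)+1$, whereas $d(Hf)\le d(f)$ and $d(Yf)\le d(f)$. In particular the field of constants of $M$ is $C$.
\end{lem}

\begin{proof}
Put $r=d(f)$ and $m=f_rv^r\in M\setminus K$, so that
\[
f=b+m+(\text{terms of exponent}<r),\qquad b\in K.
\]
The derivations $D,H,\partial_K,Y$ shift exponents by $1,0,0,-1$ respectively. This gives the two inequalities, and also
\[
f'=b'+Dm+(\text{terms of exponent}<r+1),
\]
where $Dm$ is a single term of exponent $r+1$. It remains to see that $Dm\notin K$. By \eqref{system}, $y$ is a solution of \eqref{star} with right-hand side $0$ in the differential field $(M,D)$. If $Dm\in K$, then $K(m)\alg$ is a differential subfield of $(M,D)$ over which $y$ has order two. Lemma \ref{two} forbids this.
\end{proof}

The idea of comparing two frames in the next proof is taken from the proof of \cite[Theorem 5.6]{BCFN}. There an algebraic relation between the two solutions is the hypothesis; here it is the conclusion.

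\begin{prop}\label{pair}
Let $z\in M$ be a solution of order three over $K$ of a second equation \eqref{star}, with right-hand side in $K$. Then $z\in C(y)\alg$.
\end{prop}

\begin{proof}
Let $E$ be the column $(D,H,Y)^T$. Since $M=K\gen z\alg$, the solution $z$ provides a second such basis $\tilde E$ of $\operatorname{Der}_K(M)$, and $E=A\tilde E$ for a matrix $A$ over $M$. By \eqref{brackets}, $[\partial,E]=BE$ and $[\partial,\tilde E]=\tilde B\tilde E$ with $B,\tilde B$ over $K$. Hence
\[
A'=BA-A\tilde B.
\]
All entries of $A$ lie in $K$. Otherwise, by Lemma \ref{degree}, the derivative of an entry of greatest degree would have greater degree than every entry on the right.

Now $\tilde Ez=(z',0,0)^T$, so $Dz$, $Hz$ and $Yz$ belong to $Kz'$. By Lemma \ref{degree}, $Hz$ and $Yz$ have smaller degree than $z'$, so they vanish. Thus $z\in K(y)\alg$, and $\partial_yz\ne0$ because $z\notin K$. The relation $Dz=A_{11}z'$ becomes
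\[
v\,\partial_yz=A_{11}(v\,\partial_yz+\partial_Kz).
\]
As $v$ is transcendental over $K(y)\alg$, we get $A_{11}=1$ and $\partial_Kz=0$. By Fact \ref{basic}(1), $z\in C(y)\alg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
Passing to a subfamily, we may suppose $n$ minimal. By Lemmas \ref{two} and \ref{one}, $n\ge2$. Put $K_1=K\gen{y_3,\dots,y_n}\alg$. By minimality, each of $y_3,\dots,y_n$ has order three over the differential field generated by $K$ and the preceding ones, so Lemma \ref{degree} shows that $K_1$ has field of constants $C$. Again by minimality, $y_1$ and $y_2$ have order three over $K_1$. The order of $y_2$ over $K_1\gen{y_1}\alg$ is less than three, hence zero. Proposition \ref{pair}, applied over $K_1$, gives $y_2\in C(y_1)\alg$.

Finally, write both equations in the form \eqref{chain} and subtract:
\[
(x')^2(R_{1,x}-R_{2,x})=a_1-a_2.
\]
Since $x'=y_1'\,dx/dy_1$ is transcendental over $K(y_1)\alg$, both sides vanish.
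\end{proof}

\section{Generic triangle equations and Fuchsian groups}\label{appl}

\subsection{Strict disintegration}
The equation with $R=R_{\alpha,\beta,\gamma}$ has exponents $\theta_0=\beta^{-1}$, $\theta_1=\gamma^{-1}$, $\theta_\infty=\alpha^{-1}$, and $\theta_p=1$ elsewhere. The next theorem contains \cite[Theorem 4.11]{BCFN}, where $a=0$, and its extension to nonzero fibers \cite[Theorem 4.21]{BCFN}.

\begin{thm}\label{triangle}
Assume that $1,\alpha^{-1},\beta^{-1},\gamma^{-1}$ are linearly independent over $\QQ$, as is the case when $\alpha,\beta,\gamma$ are algebraically independent. Let $K\supset\CC$ be any differential field, let $a\in K$, and let $y_1,\dots,y_n\notin K\alg$ be distinct solutions of $S(y)+(y')^2R_{\alpha,\beta,\gamma}(y)=a$. Then
\[
\td_KK(y_1,y_1',y_1'',\dots,y_n,y_n',y_n'')=3n.
\]
\end{thm}

\begin{proof}
Replace $K$ by $K\alg$. The equation is hyperbolic, since $w_0=w_1=w_\infty=1$ and the other $w_p$ vanish.

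To check the Riccati hypothesis, suppose that $U$ is an algebraic solution of \eqref{ric}, of degree $N$ over $\CC(y)$. The term $U^2$ cannot dominate the other two. So each branch of $U$ has the form $\rho/(y-p)+(\text{higher powers})$ at a finite point $p$, and $\rho/y+(\text{lower powers})$ at $p=\infty$. Substitution gives $\rho^2-\rho+(1-\theta_p^2)/4=0$, that is, $2\rho=1\pm\theta_p$. At a point of ramification index $e$ of the Riemann surface of $U$, the form $2U\,dy$ therefore has residue $e(1\pm\theta_p)$ if $p$ is finite, and $-e(1\pm\theta_\infty)$ if $p=\infty$. The residue theorem gives
\[
N+N-N+k+n_0\theta_0+n_1\theta_1+n_\infty\theta_\infty=0,
\]
where the $n_p$ are integers and the integer $k\ge0$ is the contribution of the points $p\neq0,1,\infty$. This contradicts linear independence.

If the conclusion fails, Theorem \ref{binary} now provides two of the solutions, say $y$ and $z$, such that $C(y,z)$ is the function field of a smooth projective curve on which the two equations agree. By \eqref{ram}, at each point $q$ of this curve
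\begin{equation}\label{match}
e_y(q)\,\theta_{y(q)}=\pm\, e_z(q)\,\theta_{z(q)},
\end{equation}
where $e_y,e_z$ are the ramification indices. No two of $1,\theta_0,\theta_1,\theta_\infty$ have a rational ratio. Hence $y$ and $z$ take each of the values $0,1,\infty$ at the same points, with the same multiplicities. So $y/z$ is constant, and it equals $1$ where $y=1$. Thus $y=z$, a contradiction.
\end{proof}

\begin{rem}
The $y_i$ may also be taken from several such equations, provided that for any two different triples the six exponents together with $1$ are linearly independent over $\QQ$. Indeed, if $y$ and $z$ belong to different triples, the analogue of \eqref{match} fails at a zero of $y$. This gives the orthogonality statement \cite[Proposition 4.18]{BCFN}.
\end{rem}

\subsection{Belyi surfaces and other quotients}
Let $\Gamma\subset\mathrm{PSL}_2(\RR)$ be a Fuchsian group of the first kind, that is, of finite covolume. Let $X$ be the compactification of $\Gamma\backslash\HH$ and let $j\in\CC(X)$ be nonconstant, viewed as an automorphic function of $t\in\HH$. It satisfies \eqref{star} with $a=0$ and $R=S_j(t)$, and $R_x=S_x(t)$ in any coordinate $x$. The following is classical; see \cite{Katok} for the geometry involved.

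\begin{fct}\label{fuchs}
The function $R$ belongs to $\CC(X)$. Its exponent is $1/m$ at a point with stabilizer of order $m$, and $0$ at a cusp, since there a homography of $t$ equals $x^{1/m}$, respectively $\log x$, for an analytic coordinate $x$. The area of $\Gamma\backslash\HH$ is $2\pi(2g-2+\sum_pw_p)$. Every $\Gamma$-orbit in $\PP^1(\CC)$ is infinite, and every orbit in $\HH$ accumulates at each point of $\PP^1(\RR)$.
\end{fct}

We write $\Comm(\Gamma)$ for the commensurator of $\Gamma$ in $\mathrm{PSL}_2(\RR)$. The next theorem is \cite[Theorem 4.23]{BCFN} when $X$ is defined over $\QQ\alg$, and is due to \cite{AS} in general.

\begin{thm}\label{alw}
The Schwarzian equation of $j$ is strongly minimal and geometrically trivial. Moreover, let $V$ be an irreducible complex variety and let $t_1,\dots,t_n\in\CC(V)$ be nonconstant, with values in $\HH$ at some $P\in V$. Suppose that $t_k\ne ht_i$ for all $i\ne k$ and $h\in\Comm(\Gamma)$. Then the $3n$ functions $j(t_i)$, $\frac{dj}{dt}(t_i)$, $\frac{d^2j}{dt^2}(t_i)$, defined near $P$, are algebraically independent over $\CC(V)$.
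\end{thm}

We first give the familiar argument which identifies the commensurator (cf. \cite[Lemmas 5.15 and 5.16]{CFN}).

\begin{lem}\label{comm}
Let $h\in\mathrm{PSL}_2(\CC)$. If $j(t)$ and $j(ht)$ are algebraically dependent over $\CC$ on a nonempty open subset of $\HH\cap h^{-1}\HH$, then $h\in\Comm(\Gamma)$.
\end{lem}

\begin{proof}
The intersection of two round discs is connected, so $\Phi(j(t),j(ht))=0$ on all of $\HH\cap h^{-1}\HH$, for an irreducible polynomial $\Phi$ involving both variables. Suppose that $ht_0\in\PP^1(\RR)$ for some $t_0\in\HH$, and let $c$ be a finite value of $j$. The points where $j(ht)=c$ accumulate at $t_0$, so $\Phi(j(t),c)$ vanishes identically. This is impossible for such a $\Phi$. Hence $h\HH\subset\HH$, and by symmetry $h\in\mathrm{PSL}_2(\RR)$.

The functions $j\circ h\sigma$, $\sigma\in\Gamma$, are roots of $\Phi(j,\cdot)$, so a subgroup $\Gamma_1$ of finite index in $\Gamma$ fixes $j\circ h$. Thus $h\Gamma_1h^{-1}$ lies in the stabilizer of $j$ in $\mathrm{PSL}_2(\RR)$. This stabilizer has discrete orbits, so it is Fuchsian and contains $\Gamma$ with finite index. Therefore $\Gamma\cap h\Gamma h^{-1}$ has finite index in $h\Gamma h^{-1}$, and by symmetry in $\Gamma$.
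\end{proof}

\begin{proof}[Proof of Theorem \ref{alw}]
The equation is hyperbolic by Fact \ref{fuchs}. The functions
\[
U_c=\frac{j_{tt}}{2j_t^2}+\frac1{(t-c)j_t},\qquad c\in\PP^1(\CC),
\]
solve \eqref{ric} with $y=j$. They realize every initial value at an ordinary point, so they are all of its local solutions. We have $U_c\circ\sigma=U_{\sigma^{-1}c}$ for $\sigma\in\Gamma$. If $U_c$ were algebraic over $\CC(j)$, the orbit of $c$ would therefore be finite. So the Riccati hypothesis holds. Remark \ref{sm} gives strong minimality. By Theorem \ref{binary} every dependent family of nonalgebraic solutions contains a dependent pair, which is geometric triviality.

For the second assertion, move $P$ to a nearby smooth point. Choose a transcendence basis $(x_l)$ of $\CC(V)$ and put $\partial=\sum_l\lambda_lx_l\,\partial/\partial x_l$, with the $\lambda_l\in\CC$ linearly independent over $\QQ$. Distinct monomials are eigenvectors of $\partial$ with distinct eigenvalues, so $\CC((x_l)_l)$ and hence $K=\CC(V)\alg$ have field of constants $\CC$. The vector field $\partial$ also acts on meromorphic germs at $P$, and $y_i=j(t_i)$ solves \eqref{star} with $a_i=S(t_i)\in K$.

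We have $y_i\notin K$. Indeed, every rational vector field on $V$ which kills $t_i$ kills $y_i$, so $y_i\in K$ would force $y_i\in\CC(t_i)\alg$, whereas $j$ has infinite fibers and is not an algebraic function.

If the $3n$ functions are dependent, Theorem \ref{binary} gives $i\ne k$ such that $j(t_i)$ and $j(t_k)$ are algebraically dependent over $\CC$ and $S(t_i)=S(t_k)$. By Fact \ref{basic}(3), $t_k=ht_i$ with $h\in\mathrm{PSL}_2(\CC)$. As $t_i$ is an open map near $P$, Lemma \ref{comm} gives $h\in\Comm(\Gamma)$, contrary to the assumption.
\end{proof}

\section{Bi-algebraic curves}\label{curves}

The last result needs only Lemma \ref{two}, and no hyperbolicity. Let $R_1,R_2$ be rational functions. For $i=1,2$ let $J_i$ be a holomorphic solution of $S_t(J_i)+(dJ_i/dt)^2R_i(J_i)=0$ on a domain $\Omega_i\subset\CC$. An irreducible algebraic curve $\mathcal C\subset\CC^2$ is \emph{bi-algebraic} if the image of $\mathcal C\cap(\Omega_1\times\Omega_2)$ under $(J_1,J_2)$ has a curve as its Zariski closure.

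\begin{thm}[{\cite[Theorem 5.6]{BCFN}}]
If $R_1$ satisfies the Riccati hypothesis, every bi-algebraic curve is vertical, horizontal, or the graph of a homography.
\end{thm}

\begin{proof}
A curve which is neither vertical nor horizontal is locally the graph of a nonconstant algebraic function $\varphi(t)$. Take $\partial=d/dt$, $y=J_1(t)$ and $z=J_2(\varphi(t))$. Then $z\in\CC(y)\alg$, and $z$ solves \eqref{star} with $R=R_2(z)$ and $a=S(\varphi)$. Writing this equation in the coordinate $y$ by \eqref{chain} and subtracting that of $y$, we find
\[
(y')^2f=S(\varphi)\qquad\text{with } f\in\CC(y)\alg.
\]
The order of $y$ over $\CC$ is not zero, and by Lemma \ref{two} it is not two. It is not one, for then $u\in\CC(y)\alg$ would solve \eqref{ric}, by \eqref{system}. So it is three, and the order of $y$ over $\CC(t)$ is at least two. Hence $y'\notin\CC(t,y)\alg$. It follows that $f=0$ and $S(\varphi)=0$, so $\varphi$ is a homography.
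\end{proof}

\end{document}
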